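\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}

\title{The Dirichlet and Plateau Problems with One Spacelike Normal Direction in Semi-Euclidean Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study spacelike submanifolds with zero mean curvature whose normal spaces have one spacelike direction and any number of timelike directions. Over an acausal, mean convex boundary we solve the Dirichlet problem in every dimension and codimension, with no smallness assumption. We then solve the Plateau problem for connected separating hypersurfaces of such a boundary. The solution is embedded and acausal, and its singular set has capacity zero. There are no singularities when its dimension is at most $3$, in any codimension, or when the ambient space is a Minkowski space of dimension at most $6$.
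\end{abstract}

\section{Introduction}

Which boundaries in a semi-Euclidean space are spanned by a spacelike submanifold with zero mean curvature? The answer depends on the signature of the normal spaces.

When all normals are spacelike, this is the minimal surface problem. Jenkins and Serrin \cite{JS} solved the Dirichlet problem in codimension $1$ over mean convex domains, and Lawson and Osserman \cite{LO} showed that existence can fail in higher codimension. When all normals are timelike, it is the maximal graph problem, solved in codimension $1$ by Bartnik and Simon \cite{BS}. Thorpe \cite{T} treated arbitrary codimension for data that are small in $C^2$. Y.~Li \cite{Li} removed the smallness assumption, and Lambert and Lotay \cite{LL} proved a parabolic version.

Much less is known when there are normals of both kinds. The basic example is codimension $2$ in Minkowski space. These are the \emph{extremal surfaces} of relativity, which underlie the covariant entropy formula of \cite{HRT} and the maximin construction of \cite{W}. The volume functional is now unbounded above and below. The induced Ricci curvature has no sign, the monotonicity formula has no sign, and tangent planes may become null. Eichmair \cite{E} solved a Plateau problem in which one null component of the mean curvature vanishes, inside a given spacelike hypersurface. Here all components must vanish, and no hypersurface is given.

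We will treat the case of one spacelike normal direction and $n\geq1$ timelike ones. Let $\Lambda\subset\R^{m+1+n}_n$ be an acausal graph over the boundary of a domain in $\R^{m+1}$, with spacelike, inward mean curvature vector. There are two results.
\begin{itemize}
\item Add one spacelike coordinate and prescribe it arbitrarily on $\Lambda$. The resulting Dirichlet problem has a unique smooth solution in the class defined in section \ref{sec:prelim} (Theorem \ref{thm:dir}). This joins the theorems of Jenkins--Serrin and Li. The examples of \cite{LO} show that the number of spacelike normal directions has to be restricted.
\item Every closed, connected, separating hypersurface $\Gamma\subset\Lambda$ bounds an embedded, acausal $m$-dimensional submanifold with zero mean curvature, whose singular set has capacity zero. The singular set is empty if $m\leq3$, and also if $m=4$ and $n=1$ (Theorem \ref{thm:plateau}). No assumption is made on the topology of the solution.
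\end{itemize}
Singularities do occur for $m\geq7$. We do not settle smoothness in the remaining cases.

The main tool is an estimate on the light cones which touch the submanifold. It adapts the two-point noncollapsing method of Andrews \cite{A,ALM}, including the gradient term found by Brendle \cite{B1,B2}. Submanifolds of this signature, and their noncollapsing under mean curvature flow, were considered by Andrews and Zhou \cite{AZ}. The passage from noncollapsing to curvature bounds follows an idea of Haslhofer and Kleiner \cite{HK}. In place of monotonicity we use contact sets, in the manner of Savin \cite{S}. As in \cite{E}, the Plateau solution is a limit of graphs of one higher dimension.

\section{Preliminaries}
\label{sec:prelim}

Let $N\geq2$ and $n\geq1$, and write points of $\R^{N+n}_n$ as $(x,\tau)\in\R^N\times\R^n$, with metric $|dx|^2-|d\tau|^2$. We work in $\R^{N+n}_n\times\R$, where the last coordinate $z$ is spacelike. Put $\sigma(p,q)=\ip{p-q}{p-q}$. A set is \emph{acausal} if $\sigma>0$ for any two distinct points of it. A \emph{frame} is a negative definite $n$-plane. Reversing the sign of the metric on a frame gives a Euclidean norm. Ambient norms and balls refer to the $\tau$-plane unless another frame is named. Vectors in the $\tau$-plane will be called \emph{time vectors}.

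Let $\Omega\subset\R^N$ be a bounded, connected, smooth domain. Let $\tau_0:\partial\Omega\to\R^n$ be smooth, with $|\tau_0(x)-\tau_0(x')|\leq\theta|x-x'|$ for some $\theta<1$, and let $\Lambda$ be its graph. The normal spaces of $\Lambda$ have signature $(1,n)$, so their non-timelike vectors form two opposite convex cones. The $x$-component of a non-zero vector in either cone is transverse to $\partial\Omega$, since otherwise the vector would be the normal part of a time vector. We assume throughout that $\Lambda$ is \emph{mean convex}: its mean curvature vector $H_\Lambda$ is spacelike and its $x$-component points into $\Omega$.

Given a smooth $u_0:\partial\Omega\to\R$, we seek a smooth $(u,\tau):\bar\Omega\to\R\times\R^n$ with
\begin{equation}\label{dir}
g^{ij}\frac{\partial^2(u,\tau)}{\partial x^i\partial x^j}=0\ \text{ and }\ |||D\tau|||<1\ \text{ on }\bar\Omega,\qquad (u,\tau)=(u_0,\tau_0)\ \text{ on }\partial\Omega .
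\end{equation}
Here $g=I+Du^TDu-D\tau^TD\tau$, and $|||\cdot|||$ is the operator norm. For $u_0=0$ this is the maximal graph problem, for which we quote the main theorem of \cite{Li}: \emph{smooth spacelike, acausal boundary data over a bounded smooth domain are spanned by exactly one maximal graph that is smooth and spacelike up to the boundary.}

From now on $M=\{(x,\tau(x),u(x))\}$ is the graph of a solution of (\ref{dir}), and $G=\partial M$. The coordinate functions are harmonic on $M$. Let $S=(\text{graph of }\tau)\times\R$, so that $\partial S=\Lambda\times\R$. By subdividing segments at $\partial\Omega$ we see that $\tau$ has Lipschitz constant less than $1$. Thus $S$ is spacelike and acausal, and $M$ is a minimal hypersurface of $S$. Let $\nu$ be its upward unit normal in $S$, and let $\cT$ be the normal bundle of $S$.

Write $\II$ for the second fundamental form of $M$ and $D$ for its normal connection. For a normal vector $W$, put
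\[
A^W=\ip{\II}{W},\qquad \cA W=\sum_{i,j}A^W_{ij}\II_{ij}.
\]
Let $A=A^\nu$, let $B$ be the $\cT$-component of $\II$, and let $\omega=D\nu$. We measure $B$ and $\omega$ with the positive metric on $\cT$. The normal part $W$ of any constant vector is a Jacobi field, that is, $D_iD_iW+\cA W=0$. In particular this holds for $V=\partial_z^\perp=\varphi\nu$, where $0<\varphi\leq1$. With $\psi=\nabla\log\varphi$, the $\nu$-component of the Jacobi equation is
\begin{equation}\label{ric}
-\dv\psi=|\psi|^2+|\omega|^2+|A|^2 .
\end{equation}
So $\varphi$ is superharmonic.

Let $\cC$ be the closed cone of non-timelike normals which contains $\nu$. The letter $\ell$ will denote a non-zero null vector in $\cC$. We will often use three elementary facts:
\begin{itemize}
\item a normal $U$ lies in $\cC$ if and only if $\ip U\ell\geq0$ for all $\ell$;
\item if $U\in\cC$ and $\ip U\ell=0$, then $U=t\ell$ with $t\geq0$;
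\item a normal $U$ orthogonal to $\ell$ has $\ip UU\leq0$, with equality only for multiples of $\ell$.
\end{itemize}

The next two lemmas give upper and lower bounds for volume.

\begin{lemma}\label{lem:area}
Let $\pi$ be the orthogonal projection onto any spacelike $(N+1)$-plane, and let $\cK$ be a bounded, convex, open subset of that plane. Then
\[
2\Vol(M\cap\pi^{-1}\cK)\leq\Vol(\partial\cK)+\Vol(\partial S\cap\pi^{-1}\cK).
\]
\end{lemma}
\begin{proof}
Translation in $z$ extends $\nu$ to a unit vector field on $S$ with divergence zero. Apply the divergence theorem to the parts of $S\cap\pi^{-1}\cK$ above and below $M$, and add. Finally, $\pi$ is injective on $S$ and does not decrease lengths.
\end{proof}

\begin{lemma}\label{lem:abp}
Let $\Phi$ and $\xi$ be smooth maps from an open part of $M$ to $\R$ and $\R^N$. Let $a>0$ and let $\delta$ be small. Suppose that, for each $\xi_0$ in a set $\cK\subset\R^N$, the function $\Phi-a|\xi-\xi_0|^2$ has an interior local maximum at a point of a set $Z$. Suppose that at this point its Laplacian is at least $-2Na(1+\delta)$, and $d\xi$ is within $\delta$ of an isometry. Then $|\cK|\leq(1+C\delta)\Vol Z$.
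\end{lemma}
\begin{proof}
Where $d\xi$ is invertible, the equation $d\Phi=2a(\xi-\xi_0)\cdot d\xi$ defines $\xi_0$ as a smooth function of the point. Differentiating it shows that the Hessian at the maximum is $-2a\,d\xi_0\cdot d\xi$. The arithmetic-geometric mean inequality gives $|\det d\xi_0|\leq1+C\delta$, and we apply the area formula.
\end{proof}

Our estimates must allow $G$ to be very tall. Choose $w:\partial S\to\R$ which equals the signed distance from $G$ when that distance is less than some $d_0>0$, and which has $|w|\geq d_0$ elsewhere. A constant is \emph{uniform} if it depends only on $\Lambda$, $d_0$ and the $C^j$ norms of $w$. The letters $c$ and $C$ denote positive uniform constants.

\section{Boundary Gradient Estimate}

Near $\partial S$ we use normal coordinates $y=(y_0,y')\in\R\times\R^n$, where $y_0$ is the component along $H_\Lambda/\ip{H_\Lambda}{H_\Lambda}^{1/2}$. The complementary normal bundle is trivial, because the $\tau$-plane projects isomorphically onto it.

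\begin{proposition}\label{prop:grad}
The following estimates hold.
\begin{itemize}
\item[(a)] $\sigma(p,q)\geq c|p-q|^2$ for all $p\in M$ and $q\in\partial S$.
\item[(b)] On the part of $M$ in a uniform neighbourhood of $\partial S$, we have $|y'|\leq(1-c)y_0$ and $|w|\leq Cy_0$.
\item[(c)] On $G$ we have $|||D\tau|||\leq1-c$ and $\varphi\geq c/(1+|\nabla u_0|)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $r$ and $s$ be the lengths of the $(x,z)$-part and the $\tau$-part of $p-q$. Then $s\leq r$ and $s\leq\operatorname{diam}\Omega$. Put $f(s)=s+\epsilon(e^{Ks}-1)$. We show that $Z=r-f(s)\geq0$ on $M\times\partial S$ if $K$ is large and then $\epsilon$ is small.

Otherwise $Z$ has a negative minimum at some $(p,q)$. There $s>0$, and $p\notin G$ as long as $\theta\max f'<1$. Let $e$ and $e'$ be the unit vectors along the two parts of $p-q$. The vector $\xi=e+f'e'$ is normal to both $T=T_pM$ and $T'=T_q\partial S$, and $\ip\xi\xi=-\delta$, where $\delta=f'^2-1$.

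The vector $e$ does not point strictly out of $\Omega$. If it did, the segment from $x(q)$ to $x(p)$ would meet $\partial\Omega$ again, and moving $q$ to that point would decrease $Z$. For small $\epsilon$ it follows that $\xi$ is close to an inward null normal of $\Lambda$. Hence $\ip\xi{H_\Lambda}\geq c_0>0$, with $c_0$ independent of $K$.

For $v\in\xi^\perp$, let $v^s=v\cdot e'$, and let $v'$ and $v''$ be the components of its $(x,z)$-part and $\tau$-part orthogonal to $e$ and $e'$. The quadratic form
\[
\mathfrak q(v)=\ip vv-\delta(v^s)^2=|v'|^2-|v''|^2
\]
has positive index $N$ on $\xi^\perp$. Regarding $Z$ as a function of $p-q$, we have
\[
\Hess Z(v,v)=\frac{|v'|^2}{r}-\frac{f'|v''|^2}{s}-f''(v^s)^2\leq\frac{\mathfrak q(v)}r-f''(v^s)^2 .
\]
On $T'$, the form $\mathfrak q$ differs from the metric by $O(\delta)$. So it is positive on $T'$, and non-positive on the $\mathfrak q$-orthogonal complement of $T'$.

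Choose an orthonormal basis $e_i$ of $T$ and a $\mathfrak q$-orthonormal basis $t_i$ of $T'$ such that the $\mathfrak q$-orthogonal projection of $e_i$ is $c_it_i$, with $c_i\geq0$. Then $c_i^2\geq\mathfrak q(e_i)=1-\delta(e_i^s)^2$. Put $m_i=\min(c_i,1)$ and $v_i=e_i-m_it_i$. Then
\[
\mathfrak q(v_i)=\mathfrak q(e_i)-2m_ic_i+m_i^2\leq0,\qquad 0\leq1-m_i^2\leq\delta(e_i^s)^2 .
\]
Move $p$ and $q$ along geodesics with velocities $e_i$ and $m_it_i$, and add the second derivatives of $Z$. Since $M$ has zero mean curvature,
\[
0\leq-f''\sum(v_i^s)^2-c_0+C\delta\Big(1+\sum(e_i^s)^2\Big).
\]
But $\sum(e_i^s)^2\leq2\sum(v_i^s)^2+C$ and $f''=K(f'-1)\geq K\delta/3$. So the right hand side is negative for large $K$ and small $\epsilon$. This contradiction gives $r\geq(1+\epsilon K)s$, which proves (a).

(b) Applying (a) at the foot of the normal gives $|y'|\leq(1-c)|y_0|$, and $y_0\geq0$ because $x\in\bar\Omega$. The kernel of $dy$ is uniformly spacelike, so an orthonormal basis of $TM$ satisfies $\sum|e_i|^2\leq C(1+|\nabla y|^2)$. If $|y|$ and $|\nabla y|$ are small, then $TM$ is close to $T\partial S$. Taking traces of ambient Hessians therefore gives
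\[
\Delta y_0\leq-c+C(|y|+|\nabla y|+|\nabla y|^2),\qquad |\Delta y|+|\Delta w|\leq C(1+|\nabla y|^2),
\]
where $w$ is extended to be constant along normals. Choose $K$ large, then $\delta$ small, then $C_1$ large. The functions $y_0-K|y|^2\pm w/C_1$ are then superharmonic on $M\cap\{|y|\leq\delta\}$ and non-negative on its boundary. Hence $|w|\leq C_1y_0$.

(c) The first bound follows from (a). By (b), the angle in $S$ between $M$ and $\partial S$ is bounded away from $0$ and $\pi$. So $\varphi$ is comparable to the $z$-component of the unit normal of $G$ in $\partial S$.
\end{proof}

In particular, a point of $M$ which is far from $G$ is far from $\partial S$.

\section{Regularity at Flat Points and at the Boundary}

The first result of this section holds in every frame, and assumes nothing about tangent planes.

\begin{lemma}\label{lem:flat}
There is $\epsilon_0=\epsilon_0(N,n)>0$ with the following property. Take any frame, and adapted orthonormal coordinates $(\xi,y)\in\R^N\times\R^{1+n}_n$ centred at a point of $M$. Suppose that $B_{2\rho}$ misses $\partial S$, and that $|y|\leq\epsilon\rho$ on $M\cap B_{2\rho}$, where $\epsilon\leq\epsilon_0$. Then $M\cap B_{2\rho}\cap\{|\xi|<\rho/2\}$ is a single graph over $\{|\xi|<\rho/2\}$, with $\rho^{j-1}|D^jy|\leq C_j\epsilon$.
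\end{lemma}

\begin{proof}
Let $\rho=1$, let $\mathbb B$ be the open unit ball of $\R^N$, and consider a sequence with $\epsilon\to0$. By acausality, the part of $S$ over $\{|\xi|<1,\ |y_0|<2\epsilon\}$ lies in $B_2$. So Lemma \ref{lem:area} bounds the volume of $M\cap B_2\cap\{|\xi|<1\}$ by $|\mathbb B|+C\epsilon$.

Put $Y=y/\epsilon$. Along a subsequence, the images of $M\cap B_2\cap\{|\xi|\leq1\}$ under $(\xi,Y)$ converge to a compact set $Z$. Over $\mathbb B$ the volume measures converge to a measure $\mu$ on $Z$ of mass at most $|\mathbb B|$. We claim that, over $\mathbb B$, the set $Z$ is the graph of a harmonic function.

Note that $\ip{\nabla\xi^a}{\nabla\xi^b}=\delta_{ab}+O(|\nabla y|^2)$. At an interior local maximum of $|y-\epsilon Y_0|^2-\epsilon^2\zeta(\xi)$ we therefore have
\begin{equation}\label{contact}
2|\nabla y|^2\leq\epsilon^2\big(\Delta_{\R^N}\zeta+O(|\nabla y|^2)\big).
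\end{equation}
Hence the upper semicontinuous function
\[
U_{Y_0}(\xi)=\max\{|Y-Y_0|^2:(\xi,Y)\in Z\},
\]
with value $-\infty$ on empty fibres, is subharmonic in the viscosity sense. It is finite at $0$, so it is finite almost everywhere. As $Z$ is closed, no fibre is empty.

Let $Z(Y_0)\subset Z$ be the set where these maxima are attained, and let $\cK\subset\mathbb B$ be compact. Take $\zeta=K|\xi-\xi_0|^2$, with $\xi_0\in\cK$ and $K$ large. Global maximum points accumulate on a compact subset of $Z(Y_0)$ lying within $O(K^{-1/2})$ of $\cK$. At these points $|\nabla y|\to0$, by (\ref{contact}). Lemma \ref{lem:abp} shows that this compact set has $\mu$-measure at least $|\cK|$.

It follows that $\mu$ projects to Lebesgue measure and is concentrated on $Z(Y_0)$, for every $Y_0$. A point of a compact set which is farthest from every rational $Y_0$ is the only point of that set. So almost every fibre of $Z$ is a single point. Letting $Y_0\to\infty$ shows that the fibrewise maximum of each linear function of $Y$ is subharmonic, and its fibrewise minimum is superharmonic. These agree almost everywhere, hence everywhere, and the claim follows.

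The harmonic function is bounded by $1$ and vanishes at $0$. Approximating it by its linear part, we find $\vartheta\in(0,1)$ such that, for small $\epsilon$, the hypothesis holds again with $(\vartheta\rho,\epsilon/2)$ in place of $(\rho,\epsilon)$, after an isometry within $C\epsilon$ of the identity. Iterating about each point gives $|\nabla y|\leq C\epsilon$ on $M\cap B_1$. So $M$ is a union of graphs there, and Lemma \ref{lem:area} allows only one. It solves $g^{ij}y_{ij}=0$ with $g^{ij}$ close to $\delta_{ij}$, so the $W^{2,p}$ and Schauder estimates \cite{GT} finish the proof.
\end{proof}

\begin{proposition}\label{prop:collar}
In a ball of uniform radius about any point of $G$, the submanifold $M$ is a single graph over its tangent plane at that point. This graph is uniformly spacelike and has uniform bounds on all derivatives up to the boundary.
\end{proposition}

\begin{proof}
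Use coordinates $(s,Y)$, where $s\in\R^{N-1}$ runs along $G$ and $Y=(w,y_0,y')\in\R^{2+n}_n$. By Proposition \ref{prop:grad}, the ratio $R=Y/y_0$ takes values in a fixed compact convex set of spacelike vectors. The main claim is that the oscillation of $R$ on $M\cap B_r$ tends to zero uniformly as $r\to0$.

\emph{Step 1: a blow-up.} Suppose the claim fails along a sequence $M_j$. The circumradius of $R(M_j\cap B_r)$ is bounded and monotone in $r$, and it is bounded below on ranges of $\log r$ of unbounded length. So we can rescale, by factors tending to infinity, in such a way that it tends to the same positive number for every fixed $r$.

Pass to a subsequence so that the $M_j$ converge as closed sets, and so that $R(M_j\cap B_r)\to\mathcal R_r$ for dyadic $r$. The compact sets $\mathcal R_r$ are nested. They and their intersection have the same circumradius, and so the same circumscribed ball. The intersection therefore contains two different points $R_1,R_2$ of the bounding sphere.

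Fix $i\in\{1,2\}$. Choose $Q(R)=b^2-|R-R_*|^2$ so that $\{Q\geq0\}$ is a larger ball, tangent to the circumscribed ball at $R_i$. Put
\[
\Phi=y_0Q(R),\qquad \xi=(s,y_0),\qquad g=y_0|\nabla R|=|\nabla Y-R\nabla y_0| .
\]
On bounded sets $\Phi\geq-o(1)y_0$. The plane $\R^{N-1}\oplus\R R$ is uniformly spacelike, so an orthonormal basis of $TM_j$ has $\sum|e_a|^2\leq C(1+g^2)$. The Hessian of $\Phi$ with respect to $Y$ is $-2y_0|dR|^2$, and the coordinates become linear in the limit. So, on bounded sets,
\begin{equation}\label{hopf}
\begin{gathered}
\Delta\Phi\leq-cg^2+o(1),\\
\big(\ip{\nabla\xi^a}{\nabla\xi^b}\big)=\operatorname{diag}\big(1,\dots,1,\ip RR^{-1}\big)+O(g+g^2)+o(1).
\end{gathered}
\end{equation}

\emph{Step 2: the half-plane $P_i=\{Y=y_0R_i,\ y_0>0\}$ lies in the limit of the $M_j$.} If not, then $\Phi$ has a positive lower bound on the part of $M_j$ over some ball in $\xi$-space. Consider a Hopf barrier $\zeta=e^{-\alpha|\xi-\xi_1|^2}-e^{-\alpha r^2}$ on an annulus in $\{y_0\geq0\}$. For large $\alpha$, (\ref{hopf}) gives $\Delta\zeta\geq c-Cg^2$. Thus $\Phi+o(1)y_0-\delta\zeta$ is superharmonic over the annulus when $\delta$ is small and $j$ is large.

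A chain of such annuli carries the lower bound to any compact subset of $\{y_0>0\}$. Annuli of outer radius $1$, centred at points $(s,1)$, then give $\Phi\geq cy_0$ near the origin. This is impossible, because $Q(R_i)=0$ and $R_i\in\mathcal R_r$ for all $r$.

\emph{Step 3: the volume is too large.} Rescale the last component of $\xi$ so that $\xi$ is an isometry on $P_i$. For small $a>0$, maximum points of $-\Phi-a|\xi-\xi_0|^2$ on a large bounded part of $M_j$ converge to the point of $P_i$ over $\xi_0$. At these points $g^2\leq Ca+o(1)$, by (\ref{hopf}). Apply Lemma \ref{lem:abp} and let $a\to0$. We find that the limiting volume of the $M_j$ is at least Lebesgue measure on each of $P_1$ and $P_2$.

Let $r_i$ be the unit vector along $R_i$. Acausality gives $\ip{r_1}{r_2}\leq1$, and $\ip{r_1}{r_2}>-1$ because $r_1+r_2$ is spacelike. So there is a spacelike $2$-plane in $\R^{2+n}_n$, with projection $\pi$, for which the triangle with vertices $0,\pi r_1,\pi r_2$ has perimeter less than $4$. If $\ip{r_1}{r_2}<1$, take the span of $r_1$ and $r_2$. Otherwise $r_2-r_1$ is null and orthogonal to $r_1$, and we take a plane through $r_1$ on which its projection is short.

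The line $\pi(\R\partial_w)$ meets this triangle only at $0$. Indeed, if $v$ is a non-negative combination of $r_1$ and $r_2$, then $t\partial_w-v$ is spacelike unless $t=0$ and $v=0$, so it is not in $\ker\pi$. Now apply Lemma \ref{lem:area} to the product of $(-J,J)^{N-1}$ with the $\eta$-neighbourhood of the triangle. In the limit,
\[
4\leq\text{perimeter}+C\eta+C/J .
\]
This is false for small $\eta$ and large $J$, so the claim is proved.

\emph{Step 4: conclusion.} Choose a uniform $r\leq\epsilon$ for which the oscillation of $R$ on $M\cap B_r$ is at most $\epsilon$. For small $\epsilon$, Lemma \ref{lem:flat} applies at scale $cy_0$ about each interior point of $M\cap B_{r/2}$. So all tangent planes there are within $C\epsilon$ of one plane. Then $\xi$ is a covering map over a half-ball, and it has one sheet because it is injective on $G$. The boundary $W^{2,p}$ and Schauder estimates now apply.
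\end{proof}

\section{Curvature Estimate}

By Propositions \ref{prop:grad}(a) and \ref{prop:collar}, there is a uniform $\delta_1>0$ such that
\[
|\ip{q-p}\ell|\leq C|\ell|\,\sigma(p,q)
\]
whenever $\ell$ is normal at $p$ and one of $p,q\in M$ is within $\delta_1$ of $G$. Since $\ell$ is null, its $\tau$-part satisfies $|\ell|=\sqrt2|\ell_\tau|$. For a large uniform constant $C_0$, define
\begin{equation}\label{kappa}
\kappa(p,\ell)=\max\left\{C_0|\ell_\tau|,\ \sup_{q\in M\setminus\{p\}}\frac{2|\ip{q-p}\ell|}{\sigma(p,q)}\right\}.
\end{equation}
Geometrically, $M$ does not enter the light cones with vertices $p\pm\ell/\kappa$. We take $C_0$ so large that the first term is strictly larger than the quotient whenever $p$ or $q$ is within $\delta_1$ of $G$. Letting $q\to p$ shows that the eigenvalues of $A^\ell$ lie in $[-\kappa,\kappa]$. The quotient extends smoothly to $q=p$ in polar coordinates, so $\kappa$ is locally semiconvex.

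\begin{lemma}\label{lem:two}
Let $p$ be an interior point. Suppose that a normal $U$ satisfies $\ip U{\ell'}\geq\kappa(p,\ell')$ for all $\ell'$, with equality at $\ell$. Extend $\ell$ by parallel transport along geodesics from $p$. Then there is a smooth function $f\leq\kappa(\cdot,\ell)$ near $p$, with equality at $p$, such that
\[
\Delta f\geq-\ip{\cA U}\ell+\frac{|\nabla f|^2}{2f}\qquad\text{at }p .
\]
\end{lemma}

\begin{proof}
In each of the three cases below we will have a normal $W$ with $\ip W{\ell'}\leq\kappa(p,\ell')$ for all $\ell'$, and equality at $\ell$. Then $U-W=t\ell$ with $t\geq0$, and so
\begin{equation}\label{coop}
-\ip{\cA W}\ell=-\ip{\cA U}\ell+t|A^\ell|^2 .
\end{equation}

\emph{Case 1: $\kappa=C_0|\ell_\tau|$.} Take $f=\ip e\ell$ and $W=e^\perp$, for a suitable time vector $e$ of length $C_0$. Then $\Delta f=-\ip{\cA W}\ell$ and $|\nabla f|\leq|A^\ell||e^\top|$. Also
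\[
0\leq\ip UU=-C_0^2-|e^\top|^2+2t\kappa,
\]
so $t|A^\ell|^2\geq|\nabla f|^2/(2f)$, as required.

In the other cases we may suppose that the supremum in (\ref{kappa}) is attained with a positive sign, since otherwise the calculation applies to $-\ell$ and $-W$. Let $e_i$ be an orthonormal basis of eigenvectors of $A^\ell$, with eigenvalues $\lambda_i$. By (\ref{coop}), it is enough to prove that $\Delta f\geq-\ip{\cA W}\ell+|\nabla f|^2/f$.

\emph{Case 2: the supremum is attained at $q\neq p$.} Then $q$ is interior. Put $d=q-p$, $d_i=\ip d{e_i}$ and $W=2d^\perp/\sigma$, and let $\mathsf R$ be the reflection in $d^\perp$. The first variation in $q$ says that the null vector $\mathsf R\ell=\ell-\kappa d$ is normal at $q$. So $\mathsf RT_pM$ and $T_qM$ are both maximal spacelike subspaces of $(\mathsf R\ell)^\perp$. Orthogonal projection from one to the other therefore does not decrease lengths. By polar decomposition, $T_qM$ has an orthonormal basis $t_i$ with
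\begin{equation}\label{couple}
\sum(\kappa-\lambda_i)\ip{\mathsf Re_i}{t_i}\geq\sum(\kappa-\lambda_i)=N\kappa .
\end{equation}

Define $f(\exp_pa^ie_i)$ to be the quotient in (\ref{kappa}) at the point $\exp_qa^it_i$, so that $Z=f\sigma/2-\ip d\ell$ vanishes on these pairs. Differentiating once gives $f_i=2(\kappa-\lambda_i)d_i/\sigma$. The Codazzi equation gives $\Delta\ell=-\cA\ell$ at $p$. Using zero mean curvature at both points,
\begin{gather*}
\sum Z_{e_ie_i}=\tfrac\sigma2\Delta f-2\sum f_id_i+N\kappa+\ip d{\cA\ell},\\
\sum Z_{t_it_i}=N\kappa,\qquad Z_{e_it_i}=-(\kappa-\lambda_i)\ip{\mathsf Re_i}{t_i}.
\end{gather*}
Since $\sum(Z_{e_ie_i}+2Z_{e_it_i}+Z_{t_it_i})=0$, inequality (\ref{couple}) and $0\leq\kappa-\lambda_i\leq2\kappa$ give
\[
\Delta f+\ip{\cA W}\ell\geq\frac8{\sigma^2}\sum(\kappa-\lambda_i)d_i^2\geq\frac{|\nabla f|^2}\kappa .
\]

\emph{Case 3: the supremum is approached as $q\to p$.} Then $\kappa=\lambda_1$, say, and we take $W=\II_{11}$. Along the geodesic with velocity $e_1$ the quotient is $\lambda_1+\frac s3\nabla_1A^\ell_{11}+O(s^2)$, so $\nabla_1A^\ell_{11}=0$. Simons' identity gives
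\[
(\Delta A^\ell)_{11}=-\ip{\cA W}\ell-2\sum_{j>1}(\lambda_1-\lambda_j)\ip{\II_{1j}}{\II_{1j}}\geq-\ip{\cA W}\ell,
\]
because $\II_{1j}$ is orthogonal to $\ell$ for $j>1$.

Use normal coordinates $a^i$ and a radially parallel basis. Put $v=e_1+a^1\sum_{j>1}c_je_j$ and $f=A^\ell(v,v)/|v|^2$. By the Codazzi equation, $f_j=\nabla_1A^\ell_{1j}$ at $p$, and so
\[
\Delta f=(\Delta A^\ell)_{11}+4\sum c_jf_j-2\sum(\lambda_1-\lambda_j)c_j^2 .
\]
The choice $c_j=f_j/(2\kappa)$ completes the proof.
\end{proof}

We extract two scalar functions from $\kappa$:
\[
k(p)=\max_{\ip\ell\nu=1}\kappa(p,\ell),\qquad F(p)=\min_{\nu'}\ \max_{\ip\ell{\nu'}=1}\kappa(p,\ell)\leq k(p),
\]
where $\nu'$ runs over the unit vectors in $\cC$. The function $k$ satisfies a differential inequality, while $1/F$ is a scale on which $M$ is regular.

Apply Lemma \ref{lem:two} with $U=k\nu$ and a maximizing $\ell$. The function $a=\ip V\ell$ satisfies $\Delta a=-\ip{\cA V}\ell$ at $p$, and $f/a$ touches $k/\varphi$ from below. Put $\gamma=\nabla\log(k/\varphi)$ and $\psi_\ell=\nabla\log a$. At almost every point we obtain
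\begin{equation}\label{main}
\dv\gamma\geq|\psi_\ell|^2-\tfrac12|\gamma+\psi_\ell|^2,\qquad|\psi_\ell-\psi|\leq|\omega| .
\end{equation}
By semiconvexity the singular part of $\dv\gamma$ is non-negative, so (\ref{main}) can be integrated against non-negative functions.

The right hand side of the first inequality in (\ref{main}) is at least $-|\gamma|^2$. Hence $k/\varphi$ is subharmonic. On $G$ we have $k\leq C$, by Proposition \ref{prop:grad}(c). Since $\varphi$ is superharmonic, we have proved the following estimate.

\begin{proposition}\label{prop:curv}
If $1+|\nabla u_0|\leq L$, then $\varphi\geq c/L$ and $k\leq CL\varphi\leq CL$ on $M$.
\end{proposition}

\begin{lemma}\label{lem:scale}
Let $\nu'$ attain the minimum in $F=F(p)$, and use the frame orthogonal to $T_pM$ and $\nu'$.
\begin{itemize}
\item[(a)] We have $F\geq C_0$, and the norm of this frame agrees with the standard norm up to a factor $CF/C_0$.
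\item[(b)] In this frame, $|q-p|\leq\sigma(p,q)^{1/2}+F\sigma(p,q)$ for all $q\in M$.
\item[(c)] If $p$ is not within $\delta_1$ of $G$, then $M\cap B_{c/F}(p)$ is a single graph with the bounds of Lemma \ref{lem:flat}. On it, $F$ varies by at most a uniform factor.
\end{itemize}
\end{lemma}

\begin{proof}
For a normal vector $y=(y_0,y')$ we have $\max_{\ip\ell{\nu'}=1}|\ip y\ell|=|y_0|+|y'|$. So the normal part of a unit time vector has norm between $1$ and $F/C_0$ in the frame. Its tangential part is smaller, since the vector is timelike. This proves (a).

Writing $q-p=(\xi,y)$, we have in the same way $|y|\leq F\sigma/2$. Also $|\xi|^2\leq\sigma+|y|^2$, which proves (b).

The bound on $y$ gives the flatness needed in Lemma \ref{lem:flat}, with $\rho=\epsilon_0/(2F)$. By (a), the ball $B_{2\rho}$ misses $\partial S$ if $C_0$ was chosen large enough. Now let $p'\in M\cap B_{c/F}(p)$. We claim that $\kappa(p',\ell)\leq CF|\ell|$ in the frame. For points $q$ on the graph this follows from the derivative bounds. For other points, (b) gives $\sigma(p,q)\geq c|q-p|/F$, and this persists with $p'$ in place of $p$ if the ball is small enough. For the first term in (\ref{kappa}) we use (a). Thus $F(p')\leq CF(p)$. Exchanging the two points gives the reverse bound on a smaller ball.
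\end{proof}

The proof of (a) applies equally to $\nu$, $k$ and the frame $\cT$.

\section{An Existence Theorem for the Dirichlet Problem}

\begin{theorem}\label{thm:dir}
Let $N\geq2$ and $n\geq1$. Let $\Omega\subset\R^N$ be a bounded smooth domain. Let $\tau_0:\partial\Omega\to\R^n$ be smooth, with Lipschitz constant less than $1$ and with mean convex graph. Then, for every smooth $u_0:\partial\Omega\to\R$, problem (\ref{dir}) has exactly one smooth solution.
\end{theorem}

\begin{proof}
Consider the data $(tu_0,\tau_0)$, for $t\in[0,1]$. Proposition \ref{prop:curv} bounds $k$ above and $\varphi$ below, independently of $t$. The bound on $k$ controls the frame $\cT$, so $|||D\tau|||\leq1-c$. The bound on $\varphi$ then controls $Du$, and the bound on $k$ also controls $\II$. So the system is uniformly elliptic and we have a $C^2$ estimate. By the Schauder estimates, the set of all pairs $(t,\text{solution})$ is compact.

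The linearized system is equivalent to the Jacobi equation with Dirichlet conditions, and has index zero. Let $W$ be a Jacobi field which vanishes on $G$, and put $v=\max_\ell\ip W\ell/\ip V\ell$. At a given point, a maximizing $\ell$ satisfies $vV-W=s\ell$ with $s\geq0$. Extend $\ell$ by parallel transport. Then $f=\ip W\ell/\ip V\ell$ touches $v$ from below, and
\[
\Delta f+2\psi_\ell\cdot\nabla f=s|A^\ell|^2/\ip V\ell\geq0 .
\]
The maximum principle gives $v\leq0$. The same holds for $-W$, so $W=0$.

By the implicit function theorem, the set of pairs is a covering space of $[0,1]$. When $t=0$ the maximum principle gives $u=0$, and Li's theorem gives exactly one solution. Hence there is exactly one when $t=1$.
\end{proof}

\section{Integral Estimates}

The estimate of Proposition \ref{prop:curv} degenerates as the data become steep. For the Plateau problem we need estimates which do not. We start with a Sobolev inequality that is independent of the slope.

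\begin{lemma}\label{lem:sob}
If $N\geq3$, then $\|g\|_{2N/(N-2)}\leq C(N,n)\|\nabla g\|_2$ for all $g$ with compact support in the interior of $M$.
\end{lemma}

\begin{proof}
Put $P=|A|^2+|\omega|^2+|\psi|^2$. Multiplying (\ref{ric}) by $g^2$ and integrating gives $\int Pg^2\leq4\int|\nabla g|^2$. We first prove a similar inequality for $|B|^2$, using determinants like the one in \cite{LS}.

Let $Y_1,\dots,Y_n$ be the $\cT$-components of a basis $e_a$ of time vectors. Let $n_a$ be the result of applying the Gram--Schmidt process to them, and put $f_j=\log|Y_1\wedge\dots\wedge Y_j|$. Let $\Theta^a_i$ be the $TS$-component of the $i$th derivative of $n_a$. Its components are those of $B^a$ and $\omega^a$.

At a given point we may assume that $Y_a=n_a$, since a constant triangular change of the $e_a$ only adds constants to the $f_j$. Then $e_a=n_a+\xi_a$, with $\xi_a\in TS$ and $|\xi_a|<1$. Put $m_{iab}=\ip{\Theta_i^b}{\xi_a}$. Since $e_a$ is constant, we have $\nabla_iY_a=-\sum_bm_{iab}n_b$ and $\nabla_i\xi_a=-\Theta^a_i$. The Codazzi equation and the Jacobi equation for $V$ bound the $n_a$-component of the covariant divergence of $\Theta$ by $C(P+|A||B^a|)$. Therefore
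\[
\Delta f_j\geq\sum_{a\leq j}|\Theta^a|^2-\sum_i\sum_{a,b\leq j}m_{iab}m_{iba}-C\Big(P+|A|\sum_{a\leq j}|B^a|\Big).
\]
As $B^j$ is trace-free, $\sum_im_{ijj}^2\leq(\sqrt{1-1/N}\,|B^j|+|\omega|)^2$. Every other product has a factor bounded by some $|\Theta^a|$ with $a<j$. Thus
\[
\Delta f_j\geq\frac{|B^j|^2}{2N}-C\Big(P+\sum_{a<j}|B^a|^2\Big),\qquad|\nabla f_j|\leq\sum_{a\leq j}|\Theta^a| .
\]
Multiplying by $g^2$, integrating, and using induction on $j$, we get $\int|B|^2g^2\leq C\int|\nabla g|^2$.

The space of frames is a Riemannian symmetric space. Choose on it functions $\chi_i$ with $\sum\chi_i^2=1$, supported in unit balls, with bounded overlap and bounded gradients. Compose them with $p\mapsto\cT_p$, whose derivative is bounded by $|B|+|\omega|$. On the support of $\chi_i$, use the Euclidean metric of the central frame. It is uniformly equivalent to the induced metric on $TM$, and the Euclidean mean curvature is at most $C(|A|+|B|)$.

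The Michael--Simon inequality \cite{MS} states that $\|h\|^2_{2N/(N-2)}\leq C\int(|\nabla h|^2+|H|^2h^2)$ for compactly supported $h$ on a Euclidean submanifold. Applying it to each $\chi_ig$ gives
\[
\|g\|_{2N/(N-2)}^2\leq\sum_i\|\chi_ig\|^2_{2N/(N-2)}\leq C\int\big(|\nabla g|^2+(P+|B|^2)g^2\big)\leq C\int|\nabla g|^2 .\qedhere
\]
\end{proof}

Now let $N=m+1\geq3$, and let $\Gamma=\{h=0\}$ be a connected regular level set of a smooth function $h$ on $\Lambda$. \emph{For the rest of this section we assume that $\Gamma$ lies in no null hyperplane}, and constants may depend on $h$.

Scale $h$ so that it has no critical values in $[-3,3]$. For large $L$, choose a non-decreasing function $f_L$ which equals $Lt$ for $|t|\leq1$, is locally constant for $|t|\geq2$, and has $f_L'\leq CL$. We round the two corners at a fixed scale, so that the graphs of the $f_L$ are curves of uniformly bounded geometry. Let $M_L$ be the solution from Theorem \ref{thm:dir} with $u_0=f_L(h)$. Uniform constants are then independent of $L$. By Lemma \ref{lem:area}, the volume of $M_L$ in any slab $\{|z-z_1|\leq2\}$ is uniformly bounded.

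Fix $\delta$ so small that $M_L\cap\{y_0\leq2\delta\}$ is a collar of $G$, covered by Proposition \ref{prop:collar} and lying within $\delta_1$ of $G$. Let $\eta_0$ be a smooth cut-off function which is $0$ for $y_0\leq\delta/2$ and $1$ outside $\{y_0<\delta\}$. Let $O$ be the region $\delta/2\leq y_0\leq\delta$.

\begin{lemma}\label{lem:O}
For large $L$, we have $k\leq C$ on $O\cap\{|z|\leq L^{3/4}\}$.
\end{lemma}

\begin{proof}
In the collar, $k\leq C|\nu|=C|V|/\varphi$. We also have $|DV|\leq C|V|$ at any fixed distance from the edges of the collar. Otherwise we could rescale about points which maximize the distance-weighted ratio $|DV|/|V|$, and obtain a non-constant harmonic map from $\R^N$ into $\cC$. This is impossible, since its product with each $\ell$ is a non-negative harmonic function.

Suppose that $k\to\infty$ along a sequence of points in the given region. Translate in $z$, and normalize so that $|V|=1$ at these points. The collars converge to a connected collar of $\Gamma\times\R$, on whose interior $V$ converges to a nowhere zero Jacobi field in $\cC$. Its length $\ip VV^{1/2}$ is superharmonic and vanishes at a point, so it vanishes identically. Hence
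\[
0=\tfrac12\Delta\ip VV=\sum\ip{D_iV}{D_iV}-|A^V|^2 .
\]
As $D_iV$ is orthogonal to the null vector $V$, it follows that $A^V=0$ and that $D_iV$ is a multiple of $V$. So $V$ has a constant null direction, which is normal to $\Gamma\times\R$. This puts $\Gamma$ in a null hyperplane, contrary to our assumption.
\end{proof}

\begin{proposition}\label{prop:int}
For $|z_1|\leq\sqrt L$, the function $\eta_0k^{2/3}$ is uniformly bounded in $W^{1,2}$ and in $L^{2N/(N-2)}$ on $M_L\cap\{|z-z_1|\leq2\}$.
\end{proposition}

\begin{proof}
Let $J=k^{4/3}(2\gamma-\psi)$, and note that $\nabla\log k=\gamma+\psi$. By (\ref{ric}) and (\ref{main}),
\begin{align*}
k^{-4/3}\dv J&\geq\tfrac43(\gamma+\psi)\cdot(2\gamma-\psi)+2|\psi_\ell|^2-|\gamma+\psi_\ell|^2+|\psi|^2+|\psi_\ell-\psi|^2\\
&=|\gamma|^2+\tfrac16|\gamma+\psi|^2+\tfrac12|2\psi_\ell-\gamma-\psi|^2 .
\end{align*}
Multiply by $\eta^2k^{4/3}$, where $\eta=\eta_0e^{-\epsilon|z-z_1|}$, and integrate by parts. Since $|\nabla z|\leq1$,
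\[
\int|\nabla(\eta k^{2/3})|^2\leq C\int k^{4/3}|\nabla\eta|^2\leq C\epsilon^2\int\eta^2k^{4/3}+C\int_Ok^{4/3}e^{-2\epsilon|z-z_1|}.
\]
For fixed $\epsilon$ the last integral is bounded. This follows from Lemma \ref{lem:O} where $|z|\leq L^{3/4}$, and from $k\leq CL$ elsewhere.

On $M_L$ we have $\Delta|x|^2=2|\nabla x|^2\geq2(N-1)$, and $x$ is bounded. Integration by parts gives $\int g^2\leq\int|\nabla x|^2g^2\leq C\int|\nabla g|^2$ when $g$ vanishes on $G$. So the first term on the right can be absorbed when $\epsilon$ is small. Finally we apply Lemma \ref{lem:sob}.
\end{proof}

In Minkowski space there are only two null normal directions, and we can do better. Let $n=1$. Write $\nu=(\ell_++\ell_-)/\sqrt2$ with $\ip{\ell_+}{\ell_-}=1$, and put
\[
k_\pm=\kappa(\cdot,\ell_\pm),\qquad\tilde k^2=k_+^2+k_-^2 .
\]
Then $F^2=2k_+k_-$ and $F\leq\tilde k\leq k$.

\begin{proposition}\label{prop:six}
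Let $n=1$, $m=4$ and $|z_1|\leq\sqrt L$. On $M_L\cap\{|z-z_1|\leq1\}$ we have, for all $\lambda>0$,
\[
\int\eta_0^2\,\frac{F^2|\nabla F|^2}{\tilde k^2}\leq C,\qquad\int_{\{\lambda<\tilde k<2\lambda\}}\eta_0^2|\nabla\tilde k|^2\leq C .
\]
\end{proposition}

\begin{proof}
Regard $\omega$ as the $1$-form with $D\ell_\pm=\mp\omega\ell_\pm$. Put $Y_\pm=\nabla\log k_\pm\pm\omega$ and $A^\pm=A^{\ell_\pm}$. Lemma \ref{lem:two} applies to both null directions, with $U=k_+\ell_-+k_-\ell_+$. It gives
\[
\dv Y_\pm\geq-\ip{A^+}{A^-}-\frac{k_\mp}{k_\pm}|A^\pm|^2-\frac12|Y_\pm|^2 .
\]
Let $J=\sum_\pm k_\pm^2(Y_\pm-\psi)$. Using (\ref{ric}) and $|A|^2=\ip{A^+}{A^-}+\frac12(|A^+|^2+|A^-|^2)$, we get
\[
\dv J\geq E+\tfrac12\big(|A^+|^2+|A^-|^2\big)(k_+-k_-)^2\geq E,
\]
where
\[
E=\sum_\pm k_\pm^2\Big(\tfrac12|Y_\pm|^2+|Y_\pm-\psi\mp\omega|^2\Big).
\]
Moreover $J+\tilde k\nabla\tilde k=\sum k_\pm^2(2Y_\pm-\psi\mp\omega)$ has length at most $C\tilde k\sqrt E$.

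Let $\eta=\eta_0\zeta(z-z_1)$, where $\zeta$ is a cut-off function for $[-1,1]$ in $(-2,2)$. Let $\vartheta$ equal $1$ on $[0,\lambda]$, equal $1-b$ on $[2\lambda,\infty)$, and be linear in between. Multiply by $\eta^2\vartheta(\tilde k)$ and integrate by parts. If $b$ is a small fixed constant, Young's inequality gives
\[
c\int\eta^2E+c\int_{\{\lambda<\tilde k<2\lambda\}}\eta^2|\nabla\tilde k|^2\leq\int\vartheta\tilde k\nabla\tilde k\cdot\nabla\eta^2+C\int\tilde k^2|\nabla\eta|^2 .
\]
Integrating by parts once more bounds the right hand side by $C\int\tilde k^2(|\Delta\eta^2|+|\nabla\eta|^2)$. These derivatives of $\eta$ are bounded, since $z$ is harmonic and the collar has bounded geometry. For $N=5$, Proposition \ref{prop:int} and Lemma \ref{lem:O} bound $k$ in $L^{20/9}$ on the support of $\eta$. So the right hand side is bounded.

Finally $Y_++Y_-=2\nabla\log F$, so the Schwarz inequality gives $E\geq cF^2|\nabla F|^2/\tilde k^2$.
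\end{proof}

\section{An Existence Theorem for the Plateau Problem}

For a submanifold $\Sigma$ with boundary and of finite volume, we call $\bar\Sigma\setminus\Sigma$ its \emph{singular set}. We say that this set has \emph{capacity zero} if the constant $1$ is a limit in $W^{1,2}(\Sigma)$ of functions with compact support in $\Sigma$. The supports are allowed to meet $\partial\Sigma$.

\begin{theorem}\label{thm:plateau}
Let $m\geq2$ and $n\geq1$. Let $\Lambda\subset\R^{m+1+n}_n$ be a smooth, spacelike, acausal, mean convex graph over the boundary of a bounded smooth domain in $\R^{m+1}$. Let $\Gamma$ be a connected regular level set of a smooth function on $\Lambda$.

Then there is a smooth, embedded, bounded, spacelike and acausal $m$-dimensional submanifold $\Sigma$ with zero mean curvature, finite volume and boundary $\Gamma$. Its singular set is compact, is disjoint from $\Lambda$, and has capacity zero. If $m\leq3$, or if $m=4$ and $n=1$, then the singular set is empty and $\Sigma$ is compact.
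\end{theorem}

\begin{proof}
Suppose first that $\Gamma$ lies in a null hyperplane. Write this hyperplane as $\R^{m+n-1}_{n-1}\times\R$, where the last coordinate does not contribute to the metric. The projection of $\Gamma$ to the first factor is spacelike and acausal, so it is a graph over the boundary of a smooth domain in $\R^m$. Span it using Li's theorem, or by the domain itself if $n=1$, and extend the last coordinate harmonically. This gives a smooth compact solution. From now on we may therefore use the results of the previous section.

\emph{Step 1: a cylindrical limit.} Cover $\bar\Omega$ by finitely many connected sets of small diameter. The solution $u_L$ maps each of them to an interval. There is a subinterval of $[0,\sqrt L]$, of length tending to infinity with $L$, which contains none of the endpoints. Each set in the cover meets either all of the corresponding level sets of $u_L$ or none of them.

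By a diagonal argument we find $L\to\infty$ and $z_L\in[0,\sqrt L]$ such that $M_L-z_L\partial_z$ converges locally, in the Hausdorff sense, to a cylinder $X\times\R$ with $X$ compact. We may also assume that the graphs of the bounded functions $1/F$ converge as closed sets. Call a point of $X\times\R$ \emph{regular} if it is a limit of points at which $F$ is bounded. All points in a collar of $\Gamma\times\R$ are regular.

By Lemma \ref{lem:scale} and Proposition \ref{prop:collar}, the convergence is smooth and single-sheeted near a regular point. There $F$ converges locally uniformly to the function defined by the same formulas on $X\times\R$. To see this, use smooth convergence for nearby $q$ in (\ref{kappa}), and Lemma \ref{lem:scale}(b) for the other $q$, noting that the quotient tends to zero as $|z(q)|\to\infty$.

The limit function $F$ is locally independent of $z$, and its sublevel sets are closed. So the regular set is a cylinder $\Sigma\times\R$, with $\Sigma$ open in $X$, and $F$ is a proper continuous function on $\Sigma$. The submanifold $\Sigma$ is smooth and embedded, with zero mean curvature, finite volume and boundary $\Gamma$. It is acausal by Lemma \ref{lem:scale}(b). Its singular set is compact, and avoids $\Lambda$ by Proposition \ref{prop:grad}(b). Outside the collar, the ball of radius $c/F(p)$ about $p\in\Sigma$ is uniformly bi-Lipschitz to a Euclidean ball, and $F$ is comparable to $F(p)$ on it. We call these \emph{regular balls}.

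\emph{Step 2: capacity.} By Proposition \ref{prop:int}, the functions $\eta_0k^{2/3}$ have a weak limit on $\Sigma\times[0,1]$. Its restriction $g$ to almost any slice lies in $W^{1,2}(\Sigma)$ and satisfies $g\geq\eta_0F^{2/3}$. The functions $(1-g/j)_+$ have compact support and converge to $1$ in $W^{1,2}$. So the singular set has capacity zero.

Lemma \ref{lem:sob} passes to $\Sigma\times\R$. Apply it to $f(p)\zeta(z/T)$, where $f$ has compact support in the interior of $\Sigma$, and optimize in $T$. This gives
\[
\|f\|_{2N/(N-2)}\leq C\|\nabla f\|_2^{1-1/N}\|f\|_2^{1/N}.
\]
For $m\geq3$, the validity of this inequality for all such $f$ is equivalent, by the truncation argument of \cite{BCLS}, to
\begin{equation}\label{sob}
\|f\|_{2m/(m-2)}\leq C\|\nabla f\|_2 .
\end{equation}
Since the capacity is zero, (\ref{sob}) extends to all $f\in W^{1,2}(\Sigma)$ which vanish near $\Gamma$.

\emph{Step 3: $m\leq3$.} We have $\int_\Sigma F^4<\infty$. For $m=2$ this follows from Proposition \ref{prop:int}, and for $m=3$ it follows from (\ref{sob}) applied to $g$. A regular ball about $p$ contributes at least $cF(p)^{4-m}$ to the integral. So $F$ is bounded, and $\Sigma$ is compact.

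\emph{Step 4: $m=4$ and $n=1$.} By Proposition \ref{prop:six}, we may assume that $\tilde k$ converges almost everywhere on the part of $\Sigma\times[0,1]$ where $\eta_0>0$, and that both estimates hold for the limit. Put
\[
e(\lambda,z)=\int_{\Sigma\times\{z\}}\eta_0^2|\nabla\tilde k|^2\,1_{\{\lambda<\tilde k<2\lambda\}},\qquad\text{so that}\quad\int_0^1e(\lambda,z)\,dz\leq C .
\]
For large $\lambda$, the function $\eta_0(\min(\tilde k,2\lambda)-\min(\tilde k,\lambda))$ vanishes where $\eta_0<1$, by Lemma \ref{lem:O}. Applying (\ref{sob}) to it gives, for almost every $z$,
\begin{equation}\label{weak}
\Vol\{\eta_0=1,\ \tilde k(\cdot,z)\geq2\lambda\}\leq C\lambda^{-4}e(\lambda,z)^2 .
\end{equation}
Since $F\leq\tilde k$ and $F$ is independent of $z$, it follows that $\Vol\{F\geq\lambda\}\leq C\lambda^{-4}$.

Suppose that $F$ is unbounded. Any compact component of $\Sigma$ contains $\Gamma$, because the coordinates are harmonic. So $F$ is unbounded on some component. Fix a large constant $b$. For every large $\lambda$ there is a path in $\{\lambda\leq F\leq b\lambda\}$ joining the two extreme levels. By the volume bound, it is covered by a chain of boundedly many regular balls, with radii comparable to $1/\lambda$ and definite overlaps. If $b$ is large enough, the averages of $\log F$ on the first and last balls differ by at least $1$. The Poincar\'e inequality on these balls gives
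\begin{equation}\label{cross}
\int_{\Sigma_\lambda}|\nabla\log F|\geq c\lambda^{-3},\qquad\text{where }\Sigma_\lambda=\{\lambda/C\leq F\leq C\lambda\}.
\end{equation}

The sum $\sum_{j\geq0}2^{-j/2}e(2^j\lambda,z)$ has bounded mean in $z$, so it is at most $C$ on a set of $z$ of measure at least $1/2$. For these $z$, (\ref{weak}) gives
\[
\int_{\Sigma_\lambda\times\{z\}}\tilde k^2\leq C\lambda^2\Vol\Sigma_\lambda+C\sum_{j\geq0}(2^j\lambda)^{-2}2^j\leq C\lambda^{-2}.
\]
By (\ref{cross}) and the Schwarz inequality,
\[
c\lambda^{-6}\leq\int_{\Sigma_\lambda\times\{z\}}\frac{F^2|\nabla F|^2}{\tilde k^2}\ \int_{\Sigma_\lambda\times\{z\}}\frac{\tilde k^2}{F^4}\leq C\lambda^{-6}\int_{\Sigma_\lambda\times\{z\}}\frac{F^2|\nabla F|^2}{\tilde k^2}.
\]
So each set $\Sigma_\lambda\times[0,1]$ contributes a fixed positive amount to the first integral in Proposition \ref{prop:six}. There are infinitely many disjoint sets of this form, which is a contradiction. Hence $F$ is bounded and $\Sigma$ is compact.
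\end{proof}

A singular set has to be allowed when $m\geq7$. Let $\Lambda$ be the unit sphere in $\R^{m+1}\times\{0\}$, and let $\Gamma$ be the link of an area minimizing quadratic cone. A smooth compact solution would lie in the unit ball of $\R^{m+1}\times\{0\}$. Comparison with the minimal foliation of \cite{HS} would then force it to be the cone, which is singular. We do not know whether singularities can occur for $m=5$ or $6$, or for $m=4$ and $n\geq2$.

\end{document}
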